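# Moving lattice kinks and pulses: an inverse method for intervals of velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse method of Flach, Zolotaryuk and Kladko gives a Klein-Gordon chain with an exact localized travelling wave at one velocity. Since such waves resonate with phonons, their velocities are expected to be isolated. We show that a single chain with harmonic springs can carry them at a continuum of velocities. For pulses we prescribe any closed subset of any compact interval in $(0.217\ldots,1)$ as the exact set of velocities, using a $C^\infty$ on-site potential. For monotonic kinks we obtain an interval around any subsonic velocity outside a sequence tending to zero, whatever the number of resonant phonons, using a potential of any prescribed finite smoothness. In both cases the potential differs from a given one by less than any power of the lattice spacing.

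## I. Introduction

A kink or pulse of the continuum Klein-Gordon equation can be boosted to any subsonic velocity. On a lattice it resonates with phonons, and each resonance imposes one condition for the absence of oscillating tails. Flach, Zolotaryuk and Kladko [1], generalizing an example of Schmidt [2], showed that a profile and one velocity determine an on-site potential for which these conditions hold. They left open whether such a wave can belong to a family. In their numerical continuation of a kink, tails appeared as soon as the velocity was changed.

Later work supports the picture of isolated "sliding" velocities, both numerically [3,4] and through asymptotics beyond all orders [5]. This is the usual behaviour of embedded solitons [6]. Infinite but discrete sequences of such waves were predicted in [7], and a rigorous analysis for the fifth-order KdV equation is given in [8]. Nonlinear intersite terms allow exact kinks of any one velocity, but the model depends on that velocity [9]. The existence theorems in [10,11] give waves with tails in general. Continuous families are known in Schrödinger lattices [12], where the internal frequency is a second parameter. To our knowledge, no Klein-Gordon chain with harmonic springs was known to have localized travelling waves at a continuum of velocities.

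Here we prescribe the velocities and leave the profiles unknown. One function, the potential, must then cancel a function of the velocity. The linearized problem is an integral equation of the first kind, and it becomes solvable when its kernel has a singularity that moves with the velocity. For a pulse, the singularity is the turning point at the crest. For a kink, we put a weak singularity at the top of the barrier and use its echoes on the neighbouring sites.

Several tools are borrowed. The treatment of the continuum limit follows ideas of [13,14]. Abel inversion at a turning point is the classical way to recover a potential from its period [15]. The propagation of singularities along a difference equation is also classical [16]. The iteration is of Nash-Moser type [17-19], and the overall plan resembles Guillemin's construction of Zoll surfaces [20].

Section II sets up the model. Section III reduces the problem to one equation for the potential. Pulses (Theorem 1) and kinks (Theorem 2) are constructed in Section IV. Section V returns to the continuation problem of [1], and Section VI concludes.

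## II. The equations of motion

We consider the chain
$$\ddot u_n=h^{-2}(u_{n+1}-2u_n+u_{n-1})-V'(u_n),\tag{1}$$
whose coupling constant is $h^{-2}$. A travelling wave $u_n(t)=u(x)$, $x=hn-st$, obeys
$$P_su+V'(u)=0,\qquad P_su=s^2u''-h^{-2}[u(x+h)-2u(x)+u(x-h)].\tag{2}$$
The operator $P_s$ multiplies $e^{ikx/h}$ by $h^{-2}p_s(k)$, where
$$p_s(k)=4\sin^2(k/2)-s^2k^2 .$$

For $0<s<1$, the positive zeros $\kappa_1<\dots<\kappa_\nu$ of $p_s$ are the resonant wave numbers. There is just one, and it is simple, when
$$s>s_*=\max_{k\ge2\pi}\frac{|\sin(k/2)|}{k/2}\approx0.217 .$$
We call $s\in(0,1)$ *regular* if all $\kappa_i$ are simple and none is a multiple of $\pi$. The other velocities form a sequence tending to zero.

We start from a potential $V_0\in C^\infty(\mathbb R)$ of one of two types:

- **(P)** $V_0(0)=V_0'(0)=0$, $V_0''(0)=1$, $V_0>0$ on $(0,a)$, $V_0(a)=0$ and $V_0'(a)=-\lambda<0$.
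- **(K)** $V_0$ is even, $V_0(a)=V_0'(a)=0$, $V_0''(a)=1$ and $V_0>0$ on $(-a,a)$.

Put $\sigma=1-s^2$. The continuum equation $\sigma U''=V_0'(U)$ has an even pulse $U_s$ of height $a$ in case (P), and an odd kink $U_s$ from $-a$ to $a$ in case (K). The decaying solutions of its linearization $\mathcal L=-\sigma\partial_x^2+V_0''(U_s)$ are the multiples of $U_s'$.

We write $\|\cdot\|_r$ for the $C^r$ norm, and $O(h^\infty)$ for $O(h^M)$ for every $M$. The notation $F\lesssim G$ means $F\le Ch^{-N}G$ for small $h$. Here $C$ and $N$ may depend on the order $r$ of the norms, but the smallness required of $h$ does not. We use the interpolation inequalities and the resulting estimates for products, compositions and inverse maps, which are linear in the highest norm [17]. We also use linear extension operators bounded in every $C^r$ [21].

## III. The resonant force

### A. The linear problem

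Fix a compact interval $J\subset(0,1)$ on which the $\kappa_i$ are simple. Let $Y$ consist of the real functions $g$ with the parity of $U_s$ and $e^{|x|/2}g\in L^2$. Let $X\subset Y$ be the corresponding weighted $H^2$ space. The dual $Y^*$ of $Y$ under $\langle g,w\rangle=\int gw\,dx$ has weight $e^{-|x|/2}$.

Define two vectors with $\nu$ components:

- In case (P), $e_s(z)=(\cos\kappa_iz)_i$, and $\Phi$ lists the derivatives of $e^{-z^2}$ of orders $2,4,\dots,2\nu$.
- In case (K), $e_s(z)=(\sin\kappa_iz)_i$, and $\Phi$ lists those of orders $1,3,\dots,2\nu-1$.

The matrix $\int e_s\Phi^Tdz$ is a Vandermonde matrix up to invertible diagonal factors. Let $\Gamma(s)$ be its inverse, and put $\varphi(x)=h^{-1}\Phi(x/h)$.

**Lemma 1.** *There is $\delta_1>0$ with the following property. For small $h$, $s\in J$ and even $q$ with $\|q-V_0''(U_s)\|_\infty\le\delta_1$, the operator*
$$B(\psi,\beta)=(P_s+q)\psi-\beta\cdot\varphi$$
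*is an isomorphism $X\times\mathbb R^\nu\to Y$, and $\|B^{-1}\|\lesssim1$.*

*Proof.* Consider the symbol $D(\xi)=1+h^{-2}p_s(h\xi)$ of $P_s+1$ in the strip $|\mathrm{Im}\,\xi|\le1/2$. Put $k=h\xi$ and fix a small $\varepsilon$.

- For $|k|\le\varepsilon$ we have $D=1+\sigma\xi^2+O(h^2|\xi|^4)$, and $\mathrm{Re}(1+\sigma\xi^2)\ge\frac34+\sigma(\mathrm{Re}\,\xi)^2$.
- Within $\varepsilon$ of $\pm\kappa_i$, the function $h^2+p_s(k)$ has one zero, which is real and simple. Its modulus is at least a constant times the distance to that zero.
- Elsewhere $|p_s(k)|\ge|k|^2/C$.

Thus the only zeros of $D$ in the strip are real ones $\pm\xi_i$, with $h\xi_i\to\kappa_i$. On the two boundary lines,
$$|D|\ge\frac{1+|\xi|}{C},\qquad |D|\ge\frac{h(1+|\xi|^2)}{C},\qquad\Big|\frac1D-\frac1{1+\sigma\xi^2}\Big|\le Ch.\tag{3}$$
The norm of $Y$ is equivalent to the $L^2$ norm of the Fourier transform on these lines.

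For $g\in Y$, exactly one $\beta(g)\in\mathbb R^\nu$ makes $\hat g+\beta\cdot\hat\varphi$ vanish at all $\pm\xi_i$, and $|\beta(g)|\le C\|g\|_Y$. By the Paley-Wiener theorem, $(\hat g+\beta\cdot\hat\varphi)/D$ is the transform of a function $\mathcal Gg$ with $\|\mathcal Gg\|_X\lesssim\|g\|_Y$. The pair $(\mathcal Gg,\beta(g))$ is the only solution of $(P_s+1)\psi-\beta\cdot\varphi=g$. Since $|\hat\varphi(\xi)|\le Ch|\xi|e^{-(h\,\mathrm{Re}\,\xi)^2/8}$, Eq. (3) gives
$$\|\mathcal G-\mathcal G_0\|_{Y\to Y}\le Ch^{1/2},\qquad\mathcal G_0=(1-\sigma\partial_x^2)^{-1}.$$

The equation $B(\psi,\beta)=g$ reduces to $\psi=\mathcal G[g+(1-q)\psi]$. The operator $1-\mathcal G(1-q)$ is within $C(h^{1/2}+\delta_1)$ of $\mathcal G_0\mathcal L$. The latter is the identity plus a compact operator. It is injective on $Y$, because $U_s'$ has the wrong parity, and is therefore invertible. ∎

The second component of $B^{-1}g$ has the form $-\langle g,w\rangle$ with $w\in(Y^*)^\nu$. This vector satisfies $(P_s+q)w=0$ and $\langle\varphi_i,w_j\rangle=\delta_{ij}$.

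### B. The nonlinear problem

Let $f$ be a smooth additional force, supported in $[a,a+1]$ in case (P) and in $[-a/2,a/2]$ in case (K). We solve
$$P_su+V_0'(u)-f(u)=A\cdot\varphi\quad\text{for }x>0,\qquad u-U_s\in X,\tag{4}$$
for $u$ and $A\in\mathbb R^\nu$. Expressions defined for $x>0$ are continued by parity.

The number $A$ measures the external force needed to suppress the tails. If $A=0$, then $u$ solves Eq. (2). The total force is $V'=V_0'-f$ in case (P). In case (K) it is $V'=V_0'-\mathrm{sgn}(u)f(|u|)$, provided $u>0$ for $x>0$.

Given a solution $u_s$, let $w_s$ correspond to $q=V_0''(u_s)-f'(u_s)$. In the lattice variable $z=x/h$ we put
$$W_s(z)=w_s(hz),\qquad v_s(z)=\begin{cases}h^{-2}[u_s(hz)-a]&\text{(P)},\\ h^{-1}u_s(hz)&\text{(K)}.\end{cases}$$
For a fixed integer $Z$, let $Q(f)$ collect $A$ on $J$ and $v,W$ on the *cells* $J\times[j,j+1]$, $0\le j<Z$. Derivatives at integer $z$ are one-sided.

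**Lemma 2.** *There are $M_0,d_0,\delta_2>0$ such that, for small $h$, $s\in J$ and $\|f\|_2\le h^{M_0}$, Eq. (4) has a solution with $\|u_s-U_s\|_X=O(h^2)$. It is the only solution with $\|u-U_s\|_\infty\le\delta_2$. Moreover:*

*(i) $\|Q(f)\|_r\lesssim1+\|f\|_{r+d_0}$ for all $r$.*

*(ii) If $\|f\|_{r+d_0}\le1$, then $\|Q'(f)g\|_r\lesssim\|g\|_{r+d_0}$ and $\|Q''(f)(g,g)\|_r\lesssim\|g\|_{r+d_0}^2$. Also*
$$A'(f)g=-2h\int_0^\infty g(u_s(hz))\,W_s(z)\,dz.\tag{5}$$

*(iii) For $f=0$ and every $r$, $\|A\|_r=O(h^\infty)$. As $h\to0$, we have $W\to\Gamma e_s$ and $v\to v^0$ in $C^r$ on the cells, where*
$$v^0=\frac{\lambda}{24\sigma^2}-\frac{\lambda z^2}{2\sigma}\quad\text{(P)},\qquad v^0=c(s)z,\quad c(s)=\sqrt{2V_0(0)/\sigma}\quad\text{(K)}.\tag{6}$$

*Proof. Existence.* Expand $P_s=-\sigma\partial_x^2-\frac{h^2}{12}\partial_x^4-\cdots$. Since $\mathcal L:X\to Y$ is invertible, for every $n$ we obtain
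$$u^{[n]}=U_s+h^2U_1+\dots+h^{2n}U_n,$$
which solves Eq. (4) with $f=0$, $A=0$ up to $O(h^{2n+2})$ in $Y$. The $U_j$ are smooth in $(s,x)$, and all their derivatives lie in the weighted $L^2$ space.

Apply Lemma 1 with $q=V_0''(u^{[n]})$. For large $n$ and $M_0$, the equation for $(u-u^{[n]},A)$ becomes a contraction in a ball whose radius is a fixed power of $h$, at most $h^3$. It gives
$$\|u_s-u^{[n]}\|_X+|A|\lesssim h^{2n}+\|f\|_0.\tag{7}$$
The difference of two solutions lies in the kernel of an operator $B$ with an averaged $q$, which proves uniqueness. Smoothness in $s$ follows from the implicit function theorem.

*(i)* Put $[f]_j=1+\|f\|_{j+2}$. Interpolation gives $[f]_i[f]_j\le C[f]_{i+j}$. Differentiating Eq. (4) $r$ times in $s$ expresses $B(\partial_s^ru,\partial_s^rA)$ through the terms $(\partial_s^jP_s)\partial_s^{r-j}u$, $j=1,2$, and
$$(V_0'-f)^{(i)}(u)\,\partial_s^{j_1}u\cdots\partial_s^{j_i}u,\qquad i\ge2,\quad j_1+\dots+j_i=r .$$
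Since $(i-2)+\sum_l(j_l-1)=r-2$, induction gives
$$\|\partial_s^ru\|_X+|\partial_s^rA|\lesssim[f]_{r-1}\qquad(r\ge1).$$
The same count bounds $\partial_s^rB$, and then $\partial_s^rB^{-1}$ and $\|\partial_s^rw\|_{Y^*}$, by $[f]_{r-1}$.

The equations for $u$ and $w$ express two $x$-derivatives on a cell through undifferentiated values on that cell and its neighbours. A second induction with the same count gives all mixed derivatives, with a fixed loss $d_0$.

*(ii)* Replace $f$ by $f+tg$ and differentiate in $t$ as we did in $s$. The first derivative satisfies $B(\partial_tu,\partial_tA)=g(u)$, which gives Eq. (5).

*(iii)* For $f=0$, Eq. (7) holds for every $n$, with an exponent $N$ independent of $n$. Interpolating it with (i) shows that $A$ and $u_s-u^{[n]}$ are smaller than any given power of $h$ in $C^r$ once $n$ is large. Taylor expansion of $u^{[n]}(hz)$ then gives Eq. (6).

In case (P) this requires $U_1(0)$. Multiply $\mathcal LU_1=U_s''''/12$ by $U_s'$ and integrate over $x>0$:
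$$-\sigma U_s''(0)U_1(0)=U_s''(0)^2/24 .$$
Since $U_s''(0)=-\lambda/\sigma$, we find $U_1(0)=\lambda/(24\sigma^2)$.

For $W$, insert $e^{i\kappa_ix/h}(1+ha_1+\dots+h^na_n)$ into $(P_s+q)w=0$. As $p_s'(\kappa_i)\ne0$, each order determines $\partial_xa_j$ from the earlier terms. We take $a_j(0)=0$. The $a_j$ and their derivatives grow at most polynomially.

Taking real or imaginary parts, and then the part with the required parity, gives a vector $w^{[n]}$ such that

- $(P_s+q)w^{[n]}=O(h^n)$ in $Y^*$;
- $w^{[n]}(hz)\to e_s(z)$ in every $C^r$ on the cells.

For $(\psi,\beta)=B^{-1}g$ we have
$$\langle g,w^{[n]}\rangle=\langle\psi,(P_s+q)w^{[n]}\rangle-\Gamma_h^{-1}\beta,\qquad\Gamma_h^{-1}=\int w^{[n]}\varphi^Tdx\to\Gamma^{-1}.$$
Hence $\|w-\Gamma_hw^{[n]}\|_{Y^*}\lesssim h^n$. Interpolation with (i) completes the proof. ∎

### C. Solving for the potential

We need a Nash-Moser lemma with explicit dependence on a small parameter. The scheme is that of [18]; see also [19].

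**Lemma 3.** *Let $I$ be a compact interval and $d\ge1$. For small $\epsilon$, let $F$ be a twice differentiable map from the ball $\|f\|_{2d}\le\epsilon^M$ in $C_b^\infty(\mathbb R)$ to $C^\infty(I)^\nu$. With $\lesssim$ referring to $\epsilon$, assume for all $r$:*

- *(N1) $\|F(f)\|_r\lesssim1+\|f\|_{r+d}$.*
- *(N2) $\|F'(f)g\|_d\lesssim\|g\|_{2d}$ and $\|F''(f)(g,g)\|_d\lesssim\|g\|_{2d}^2$.*
- *(N3) $F'(f)$ has a right inverse $R(f)$ with $\|R(f)\gamma\|_r\lesssim\|\gamma\|_{r+d}+\|f\|_{r+d}\|\gamma\|_d$.*

*Then there is $L_0$, depending only on $d$, $M$ and the exponents $N$, with the following property. If $L\ge L_0$, $\epsilon<\epsilon_0(L)$ and $\|F(0)\|_d\le\epsilon^{(4d+5)L}$, then $F$ has a zero in the ball. It satisfies $\|f\|_r\lesssim\epsilon^{2L}$ for all $r$, with constants and exponents independent of $L$.*

*Proof.* Put $\theta_j=\epsilon^{-L(3/2)^j}$. Let $\Pi_j$ be convolution at scale $1/\theta_j$ with a Schwartz kernel whose transform equals 1 near zero. Starting from $f_0=0$, define
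$$g_j=R(f_j)F(f_j),\qquad f_{j+1}=f_j-\Pi_jg_j,\qquad E_j=\|F(f_j)\|_d .$$

While the iterates stay in the ball, $\|g_j\|_0\lesssim E_j$ and $\|g_j\|_r\lesssim1+\|f_j\|_{r+2d}$. Therefore
$$1+\|f_{j+1}\|_{r+2d}\lesssim\theta_j^{2d}(1+\|f_j\|_{r+2d}).$$
We have $\prod_{i<j}\theta_i\le\theta_j^2$ and $(C\epsilon^{-N})^j\le C'\epsilon^{-N'}\theta_j$, where $N'$ depends only on $N$. Consequently
$$\|g_j\|_r\lesssim\theta_j^{4d+1}\quad\text{for every }r.$$

Suppose that $E_i\le\theta_i^{-4d-5}$ for $i\le j$. Interpolation between orders $0$ and $2r$ gives $\|g_i\|_r\lesssim\theta_i^{-2}$. Thus $\|f_{j+1}\|_r\lesssim\epsilon^{2L}$, and $f_{j+1}$ lies in the ball if $L$ is large. Taylor's formula and interpolation between orders $0$ and $32d$ give
$$E_{j+1}\lesssim\|(1-\Pi_j)g_j\|_{2d}+\|g_j\|_{2d}^2\lesssim\theta_j^{-26d+1}+E_j^{15/8}\theta_j^{(4d+1)/8}\lesssim\theta_j^{-7d-9}.$$
Only finitely many orders $r$ enter this step. So for large $L$ and small $\epsilon$,
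$$E_{j+1}\le\theta_j^{-6d-15/2}=\theta_{j+1}^{-4d-5}.$$
The induction closes, and $f_j$ converges in every norm to a zero of $F$. ∎

## IV. Solutions of the nonlinear Klein-Gordon equation

### A. Moving pulses

**Theorem 1.** *Let $V_0$ satisfy (P), let $I\subset(s_*,1)$ be a compact interval, and let $S\subset I$ be any closed set. There are $\delta>0$ and, for all small $h$, potentials $V_h\in C^\infty(\mathbb R)$ such that:*

*(a) $V_h=V_0$ for $u\le a$, and $\|V_h-V_0\|_r=O(h^\infty)$ for every $r$.*

*(b) For $s\in I$, Eq. (2) with $V=V_h$ has an exponentially decaying solution with $\|u-U_s\|_\infty\le\delta$ if and only if $s\in S$.*

*(c) This solution is unique up to translation. When centred it is even, strictly decreasing for $x>0$, and equal to $U_s+O(h^2)$. For $S=I$ it depends smoothly on $s$.*

By Eq. (6), the crest exceeds $a$ by an amount that grows with $s$. Each faster pulse therefore reaches a part of the potential that the slower ones do not. The next lemma lets us use that part.

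**Lemma 4.** *Let $\mathcal K$ be smooth on $[\alpha_0,\alpha_1]\times[0,y_1]$, where $y_1^2=\alpha_1-\alpha_0$. Assume $\|\mathcal K\|_2\le C$ and $|\mathcal K(\alpha,0)|\ge1/C$. For smooth $\gamma$ vanishing near $\alpha_0$, the equation*
$$\int_0^{y_1}g(\alpha-y^2)\,\mathcal K(\alpha,y)\,dy=\gamma(\alpha)$$
*has a smooth solution, linear in $\gamma$, which vanishes near and below $\alpha_0$. It satisfies*
$$\|g\|_r\le C_r(\|\gamma\|_{r+1}+\|\mathcal K\|_{r+2}\|\gamma\|_1).$$

*Proof.* After division by $\mathcal K(\alpha,0)$ we may assume $\mathcal K=1+y\mathcal K_1$. The equation becomes $\mathcal Ig+\mathcal Rg=\gamma$, where $\mathcal Ig=\int g(\alpha-y^2)dy$. Abel's identity $\mathcal I^2g=\frac\pi4\int_{\alpha_0}^\alpha g$ makes it equivalent to
$$g+\tfrac4\pi\mathcal I(\mathcal Rg)'=\tfrac4\pi\mathcal I\gamma'.\tag{8}$$
Integration by parts gives
$$(\mathcal Rg)'=\tfrac12\mathcal K_1(\alpha,0)g(\alpha)+\int g(\alpha-y^2)\left[\tfrac12\partial_y\mathcal K_1+y\,\partial_\alpha\mathcal K_1\right]dy .$$

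In the norm $\sup e^{-\tau\alpha}|g|$, the operator $\mathcal I$ is $O(\tau^{-1/2})$. For large $\tau$, depending only on $C$, Eq. (8) is therefore solved by a Neumann series. The series preserves vanishing near $\alpha_0$. It converges in each $C^r$, as one sees by increasing $\tau$.

After $r$ differentiations, Eq. (8) has the same form for $g^{(r)}$, with extra terms bounded by $C_r\sum_{j\ge1}\|\mathcal K\|_{j+2}\|g\|_{r-j}$. Induction and interpolation give the estimate. ∎

*Proof of Theorem 1.* Take $J\subset(s_*,1)$ containing $I$ in its interior, so that $\nu=1$. The function $\alpha^0(s)=\lambda/(24\sigma^2)$ has positive derivative. Choose $[\alpha_0,\alpha_1]$ in the interior of $\alpha^0(J)$, with $\alpha^0(I)\subset(\alpha_0,\alpha_1)$. Choose also $\zeta\in C_c^\infty(0,\infty)$ equal to 1 on $[\alpha_0,\alpha_1]$.

Write $A[f]$ for the amplitude belonging to the force $(\zeta f)((u-a)/h^2)$. Choose a smooth function on $I$ whose zero set is $S$, and let $A_*$ be that function times $e^{-1/h}$. We apply Lemma 3 with $\epsilon=h$ to
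$$F(f)=(A[f]-A_*)|_I .$$
For large $d$ and $M$, Lemma 2 gives (N1), (N2) and $\|F(0)\|_d=O(h^\infty)$.

It remains to check (N3). Since $u_s=U_s+O(h^2)$ uniformly, we can fix $Z$ so large that $u_s(hz)<a$ for $z\ge Z$. For $g$ supported in $[\alpha_0,\alpha_1]$, Eq. (5) reads
$$F'(f)g=-2h\int_0^Zg(v_s(z))W_s(z)\,dz .$$
Here $v$ and $W$ are smooth and even in $z$, because the force is smooth. For large $M$, Lemma 2(ii),(iii) shows that they tend to $v^0$ and $\Gamma\cos\kappa_1z$ in $C^6$, uniformly on the ball.

Introduce the variables
$$\alpha=v_s(0),\qquad y=z\Big(-\int_0^1(1-t)\,v_s''(tz)\,dt\Big)^{1/2},$$
so that $v_s(z)=\alpha-y^2$. The map $(s,z)\mapsto(\alpha,y)$ is $C^4$-close to $(\alpha^0(s),\,z\sqrt{\lambda/(2\sigma)})$. It is thus a diffeomorphism, and for large $Z$ its image covers the rectangle of Lemma 4. The kernel $\mathcal K=W\,\partial z/\partial y$ meets the hypotheses of that lemma uniformly in $h$. By Lemma 2(i), $\|\mathcal K\|_r\lesssim1+\|f\|_{r+d_1}$ for a fixed $d_1$.

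Given $\gamma\in C^\infty(I)$, extend it to a function supported in a slightly larger fixed interval $I'$ with $\alpha^0(I')\subset(\alpha_0,\alpha_1)$. Express $-\gamma/(2h)$ through $\alpha$ and apply Lemma 4. Multiply the solution by a fixed cutoff that equals 1 up to $\max\alpha^0(I')$ and vanishes near $\alpha_1$. The integral at $\alpha$ involves only values below $\alpha$, so the equation on $I$ is unchanged. This gives (N3), with $d$ enlarged if necessary.

Lemma 3 now applies for every $L\ge L_0$. Letting $L$ tend to infinity slowly as $h\to0$, we obtain $f=O(h^\infty)$ in every $C^r$ with $A[f]=A_*$ on $I$. The potential
$$V_h(u)=V_0(u)-\int_a^u(\zeta f)\big((t-a)/h^2\big)\,dt$$
satisfies (a) and supports the even pulse $u_s$ for each $s\in S$.

Conversely, let $u$ be a solution as in (b). It satisfies $(P_s+1)u=u-V_h'(u)=O(u^2)$, and $D$ has only real zeros in the strip. So the width of the strip in which $\hat u$ is analytic can be doubled repeatedly, until $u$ lies in the weighted $H^2$ space.

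After a translation by $O(\delta)$ we may assume $\langle u,U_s'\rangle=0$. Then $\psi(x)=u(x)-u(-x)$ is odd and orthogonal to $U_s'$. It solves $(P_s+q)\psi=0$ with an even $q$ within $O(\delta)+o(1)$ of $V_0''(U_s)$. By Eq. (3),
$$\|\mathcal G_0\mathcal L\psi\|\le(C\delta+o(1))\|\psi\|$$
in the weighted $L^2$ norm. On odd functions, $\mathcal G_0\mathcal L$ is Fredholm with kernel spanned by $U_s'$. Hence $\psi=0$ if $\delta$ and $h$ are small.

Thus $u$ solves Eq. (4) with $A=0$. Uniqueness in Lemma 2 gives $u=u_s$ and $A_*(s)=0$, that is, $s\in S$. Monotonicity is proved in Subsection C. ∎

As an example, take $V_0=u^2/2-u^4/4$ and $S=I=[0.22,\,0.99]$. For small $h$, an $O(h^\infty)$ change of this potential, confined to $u>\sqrt2$, gives an exact pulse at every one of these velocities.

### B. Moving kinks

**Theorem 2.** *Let $V_0$ satisfy (K), let $s_0\in(0,1)$ be regular, and let $m\ge2$ be even. For all small $h$ there are an even potential $V_h\in C^m(\mathbb R)$ and an open interval $I_h\ni s_0$ such that:*

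*(a) $V_h$ is $C^\infty$ for $u\ne0$, equals $V_0$ for $|u|\ge Ch$, and satisfies $\|V_h-V_0\|_m=O(h^\infty)$.*

*(b) For every $s\in I_h$, Eq. (2) with $V=V_h$ has an odd, strictly increasing solution $u_s=U_s+O(h^2)$. It tends to $\pm a$ exponentially and depends smoothly on $s$.*

*Proof.* Let $J$ be a short interval of regular velocities around $s_0$. Put $c_0=c(s_0)$, $Z=\nu+2$ and $\ell=m+4$. We use forces $f(u/h)$ with $f(y)$ supported in $|y|\le(\nu+\frac12)c_0$, and denote their amplitudes by $A[f]$. Such a force acts only for $|z|<Z$.

For $z>0$, with $\Delta$ the second difference of unit step,
$$\begin{aligned}s^2v''&=\Delta v-hV_0'(hv)+hf(v)+A\cdot\Phi,\\ s^2W''&=\Delta W-h^2V_0''(hv)W+hf'(v)W.\end{aligned}\tag{9}$$
Equation (5) becomes $A'[f]g=-2hTg$, where
$$Tg=\int_0^\infty g(y)\,\Psi(s,y)\,dy,\qquad\Psi(s,v_s(z))=W_s(z)/v_s'(z).$$

**Step 1: a zero of high order.** Let $K\ge\ell$ be an integer. It is fixed in Step 4 and depends only on $m$ and $\nu$. By Lemma 2(iii), for $f=0$ and $h\to0$,
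$$Tg\to c(s)^{-1}\Gamma(s)\int g(y)\,(\sin\omega_iy)_i\,dy,\qquad\omega_i^2=\frac{\kappa_i^2}{c(s)^2}=\frac{\kappa_i^2-4\sin^2(\kappa_i/2)}{2V_0(0)} .$$
The last expression has positive derivative in $\kappa_i$, and $\kappa_i'(s)\neq0$. Hence the $\omega_i$ are distinct and $\omega_i'(s)\ne0$.

The $\nu K$ functions $\partial_s^j\sin(\omega_i(s)y)|_{s=s_0}$, $j<K$, are therefore linearly independent on $(c_0/4,c_0/2)$. So we can choose smooth $g_{ij}$ supported there such that, in the limit, $Tg_{ij}$ agrees to order $K-1$ at $s_0$ with $(s-s_0)^j$ times the $i$th unit vector.

Let $f_*$ be smooth, equal to $y^m$ near zero, and supported in $|y|<c_0/4$. Consider
$$f=h^Mf_*+\sum t_{ij}g_{ij}$$
and the Taylor coefficients of $A[f]$ at $s_0$ of orders below $K$. By Lemma 2:

- at $t=0$ they are $\lesssim h^M$;
- their Jacobian in $t$ is $-2h(\mathrm{Id}+o(1))$;
- their second derivatives in $t$ are $\lesssim1$.

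The exponents here do not depend on $M$. For large $M$, the inverse function theorem gives $|t|\lesssim h^M$ for which all these coefficients vanish. Call the resulting force $f_0$. Then
$$A[f_0]=O(|s-s_0|^K).\tag{10}$$

For large $M$ and small $h$, the functions $v$ and $W$ are close to their limits in $C^K$ on the cells. This has three consequences:

- $v'>0$, and $\alpha_j(s)=v_s(j)\approx jc(s)$ has positive derivative for $1\le j\le\nu$.
- The Taylor polynomials of degree $\ell-1$ at $s_0$ of the $Tg_{ij}$, $j<\ell$, form a basis of all $\mathbb R^\nu$-valued polynomials of that degree.
- The vectors $W_s(1),\dots,W_s(\nu)$ form a basis of $\mathbb R^\nu$.

For the last point, note that $\sin j\kappa_i$ equals $\sin\kappa_i\ne0$ times a polynomial of degree $j-1$ in $\cos\kappa_i$. The numbers $\cos\kappa_i=1-s^2\kappa_i^2/2$ are distinct, so the matrix $(\sin j\kappa_i)$ is invertible.

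From now on $h$ is fixed, and constants may depend on it. In Steps 2 and 3, $f$ is close to $f_0$ in a fixed $C^r$ norm and equals $f_0$ near $y=0$. The three properties then persist.

**Step 2: echoes of the singularity.** The odd continuations of $f(v)$ and $f'(v)W$ are piecewise smooth and $O(|z|^m)$ at zero. They are thus of class $C^{m-1}$ there. The $m$th derivative of the first one jumps by $2h^Mm!\,v'(0)^m$.

Equation (9) shows that $v,W\in C^{m+1}(\mathbb R)$. By induction, they are $C^{m+2j+1}$ near every integer of modulus at least $j$. Writing $[\,\cdot\,]_j$ for the jump at $z=j$, we obtain
$$s^2[v^{(m+2)}]_0=2h^{M+1}m!\,v'(0)^m\neq0,\qquad s^2[v^{(m+2j+2)}]_j=[v^{(m+2j)}]_{j-1}\neq0\quad(j\ge1).$$

Near $z=j$, the function $v'$ has one derivative fewer than $W$ and $v^{-1}$. Hence $\Psi$ is $C^{m+2j}$ across the curve $y=\alpha_j(s)$. Its next $y$-derivative jumps by a nonzero multiple of $W_s(j)$. The first discontinuous derivative of $\Psi_j=\partial_y^{2j-2}\Psi$ therefore has order $\ell-1$, for every $j$.

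Let $H_j$ be supported in the window $|y-jc_0|<c_0/4$, and put $g=\sum_{j=1}^\nu H_j^{(2j-2)}$. Integration by parts gives $Tg=\sum_j\int H_j\Psi_j\,dy$. The first $\ell-1$ derivatives in $s$ pass under the integral. The next one is
$$\partial_s^\ell Tg=\sum_j\Lambda_j(s)H_j(\alpha_j(s))+\sum_j\int H_j\,\partial_s^\ell\Psi_j\,dy,\tag{11}$$
where $\partial_s^\ell\Psi_j$ is taken on each side of the curve. The vector $\Lambda_j$ is $(-\alpha_j')^\ell$ times the jump of $\partial_y^{\ell-1}\Psi_j$. So the $\Lambda_j$ form a basis of $\mathbb R^\nu$.

**Step 3: a right inverse.** On $I_\rho=[s_0-\rho,s_0+\rho]$ we use the norm
$$|\gamma|_*=\sum_{j<\ell}|\gamma^{(j)}(s_0)|+\sup|\gamma^{(\ell)}| .$$

Given $\gamma$, first choose a combination $g_1$ of the $g_{ij}$, $j<\ell$, such that $\gamma_1=\gamma-Tg_1$ is $O(|s-s_0|^\ell)$. Next extend $\gamma_1^{(\ell)}$ to a function supported in $I_{2\rho}$, using a rescaled fixed extension operator. Define the $H_j$ by equating the first sum in Eq. (11) with this extension. Put
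$$\tilde R\gamma=g_1+\sum_jH_j^{(2j-2)},\qquad\mathcal E=1-T\tilde R .$$

We have $\sup|H_j|\le C|\gamma|_*$ with $C$ independent of $\rho$, and $H_j$ has support of length $O(\rho)$. Every term in $|\mathcal E\gamma|_*$ is bounded by integrals of the $H_j$ against bounded kernels. Thus $|\mathcal E\gamma|_*\le C\rho|\gamma|_*$. Fix $\rho$ with $C\rho\le1/2$, so that $1-\mathcal E$ is invertible on $C^\ell(I_\rho)^\nu$.

The function $-(\mathcal E\gamma)^{(\ell)}$ is the second sum in Eq. (11). Differentiating it $r\ge1$ times produces integrals of the $H_j$, and boundary terms with at most $r-1$ derivatives of the $H_j$. Lemma 2(i) and interpolation give
$$\|\mathcal E\gamma\|_{\ell+r}\le C_r\big(\|\gamma\|_{\ell+r-1}+(1+\|f\|_{r+d_1})\|\gamma\|_\ell\big),$$
with $d_1$ depending only on $m$ and $\nu$.

Apply this inductively to $\tilde\gamma=(1-\mathcal E)^{-1}\gamma$, which satisfies $\tilde\gamma=\gamma+\mathcal E\tilde\gamma$. We find
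$$\|\tilde\gamma\|_{\ell+r}\le C_r\big(\|\gamma\|_{\ell+r}+(1+\|f\|_{r+d_1})\|\gamma\|_\ell\big).$$
So $\tilde R(1-\mathcal E)^{-1}$ is a right inverse of $T$ satisfying (N3). The loss $d\ge\max(d_0,\ell)$ depends only on $m$ and $\nu$.

**Step 4: opening the zero into an interval.** Choose a cutoff $\zeta$ with support in $(0,(\nu+\frac12)c_0)$, equal to 1 on the windows and on the supports of the $g_{ij}$. Let $\chi\in C_c^\infty(-1,1)$ equal 1 on $[-\frac12,\frac12]$. On $I_\rho$ define
$$F(f)=A[f_0+\zeta f]-\Big(1-\chi\big(\tfrac{s-s_0}{\epsilon}\big)\Big)A[f_0].$$

On the ball $\|f\|_{2d}\le\epsilon$, the hypotheses of Lemma 3 hold with exponent $r$ in (N1) and exponent zero in (N2) and (N3). Hence $L_0$ depends only on $d$, and so only on $m$ and $\nu$. We may therefore have chosen $K=(4d+5)L_0+d+1$ in Step 1. By Eq. (10),
$$\|F(0)\|_d\le C\epsilon^{K-d}\le\epsilon^{(4d+5)L_0}$$
for small $\epsilon$. Lemma 3 gives a zero $f$. For it, $A[f_0+\zeta f]=0$ on $I_h=\{|s-s_0|<\epsilon/2\}$.

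Let $V_h$ be the even potential that equals $V_0$ for large $u$ and has
$$V_h'(u)=V_0'(u)-(f_0+\zeta f)(u/h)\quad\text{for }u>0 .$$
Near zero the added force is a multiple of $\mathrm{sgn}(u)u^m$, so $V_h\in C^m$. Taking $\epsilon\le h^M$ gives $\|V_h-V_0\|_m\lesssim h^M$. We let $M$ tend to infinity slowly as $h\to0$. Finally, $u_s>0$ for $x>0$ because $u_s\to U_s$ uniformly in $C^1$. Thus $u_s$ solves Eq. (2). Monotonicity is proved next. ∎

Examples are the $\phi^4$ chain, $V_0=(1-u^2)^2/8$, and the sine-Gordon chain, $V_0=1+\cos u$. In the latter the correction can be repeated at every barrier, so that the potential stays periodic.

### C. Monotonicity of the profiles

Let $u_s$ be a solution from Theorem 1 or 2. Put $\mu=\sigma^{-1/2}$, the decay rate of $U_s$. The proof of Lemma 1 and the existence proof in Lemma 2 remain valid, locally uniformly in $s$, with the weight $e^{3\mu|x|/4}$. By uniqueness, $u_s-U_s=O(h^2)$ in the corresponding $H^2$ norm.

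Hence
$$(P_s+1)u_s'=g,\qquad g=(1-V_h''(u_s))u_s'=O(e^{-3\mu|x|/2})$$
uniformly in $h$, and $g$ converges pointwise to its continuum counterpart.

In the strip $|\mathrm{Im}\,\xi|\le5\mu/4$, the only nonreal zeros of $D$ are simple ones $\pm i\mu_h$, with $\mu_h\to\mu$. The first bound in Eq. (3) holds on its boundary. The real zeros are not poles of $\hat g/D$, since $u_s'$ decays exponentially. Shifting the contour of the inverse transform gives, uniformly in $h$,
$$u_s'(x)=c_he^{-\mu_hx}+O(e^{-5\mu x/4}),\qquad x\ge0 .$$
The residue $c_h$ tends to the nonzero coefficient of $e^{-\mu x}$ in $U_s'$. So $u_s'$ has the sign of $U_s'$ for $x\ge x_0$, with $x_0$ independent of $h$.

On $(0,x_0]$ the same follows from $u_s\to U_s$ in $C^2$. That convergence is a consequence of Eq. (2) and the bound $\|u_s-u^{[n]}\|_X\le h^3$.

## V. Continuation of moving solutions

The function $A(s)$ plays the role of the tail amplitude in Fig. 5 of [1]: its zeros are the velocities of localized waves. The proof of Theorem 1 shows that, for pulses, it can be made equal to any function $A_*$ that is $O(h^\infty)$ in every $C^r(I)$.

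The choice $A_*=e^{-1/h}(s-s_0)$ gives the isolated transversal crossing described in [1], and $A_*=0$ gives a smooth family. One can equally obtain a Cantor set of velocities, or none at all. All these chains have the same expansion to every order in $h$. For smooth potentials, that expansion therefore places no restriction on the set of velocities beyond its being closed.

The linear argument of [1] remains correct, since the resonant phonons are present at every velocity in our families. What fails is the expectation that a change of velocity must excite them.

## VI. Conclusions

We have extended the inverse method from one velocity to a continuum of velocities, with harmonic springs and a purely on-site nonlinearity. Exactly localized kinks and pulses of Klein-Gordon chains can come in families. For pulses, the set of velocities can be prescribed arbitrarily within any compact interval of the one-resonance range. For kinks, any finite number of resonances can be cancelled together on an interval.

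The results have limits. The lattice spacing must be small. For kinks the interval is short, and the potential has arbitrary but finite smoothness at one point. We do not know whether an analytic potential can support such a family, and we have not decided the question for the explicit potentials of [1]. Dynamical stability is not addressed.

## References

[1] S. Flach, Y. Zolotaryuk and K. Kladko, Phys. Rev. E **59**, 6105 (1999); arXiv:patt-sol/9812004.

[2] V. H. Schmidt, Phys. Rev. B **20**, 4397 (1979).

[3] A. V. Savin, Y. Zolotaryuk and J. C. Eilbeck, Physica D **138**, 267 (2000).

[4] A. A. Aigner, A. R. Champneys and V. M. Rothos, Physica D **186**, 148 (2003).

[5] O. F. Oxtoby, D. E. Pelinovsky and I. V. Barashenkov, Nonlinearity **19**, 217 (2006).

[6] A. R. Champneys, B. A. Malomed, J. Yang and D. J. Kaup, Physica D **152-153**, 340 (2001).

[7] G. L. Alfimov, E. V. Medvedeva and D. E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014).

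[8] R. Barrio, V. Gelfreich, J. T. Lázaro and J. R. Pacha, arXiv:2611.18102.

[9] S. V. Dmitriev, A. Khare, P. G. Kevrekidis, A. Saxena and L. Hadžievski, Phys. Rev. E **77**, 056603 (2008).

[10] G. Iooss and K. Kirchgässner, Commun. Math. Phys. **211**, 439 (2000).

[11] B. Buffoni, H. Schwetlick and J. Zimmer, arXiv:1607.08534.

[12] B. A. Malomed *et al.*, Chaos **16**, 013112 (2006); arXiv:nlin/0511021.

[13] J. T. Beale, Commun. Pure Appl. Math. **44**, 211 (1991).

[14] G. Friesecke and R. L. Pego, Nonlinearity **12**, 1601 (1999).

[15] L. D. Landau and E. M. Lifshitz, *Mechanics*, Sec. 12.

[16] R. Bellman and K. L. Cooke, *Differential-Difference Equations* (Academic Press, 1963).

[17] R. S. Hamilton, Bull. Amer. Math. Soc. **7**, 65 (1982).

[18] X. Saint Raymond, Enseign. Math. **35**, 217 (1989).

[19] B. Texier and K. Zumbrun, Ann. Inst. H. Poincaré Anal. Non Linéaire **28**, 499 (2011).

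[20] V. Guillemin, Adv. Math. **22**, 85 (1976).

[21] R. T. Seeley, Proc. Amer. Math. Soc. **15**, 625 (1964).
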